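\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{shuffle}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zt}{\widetilde{\mathcal{Z}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sy}{\mathcal{S}(N,\alpha)}
\newcommand{\zsh}{\zeta^{\shuffle}}
\newcommand{\zS}{\zeta^{\shuffle}_{\mathcal{S}(N,\alpha)}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}[2]{\begin{pmatrix} #1 \\ #2 \end{pmatrix}}

\title[A short proof of the spanning theorem for CSMZVs]{A short proof of the spanning theorem for cyclotomic symmetric multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Anzawa's theorem that the cyclotomic symmetric multiple zeta values span all cyclotomic multiple zeta values modulo $\pi i$. The proof treats every level at once and uses neither Yasuda's theorem, which it reproves, nor the parity theorem.
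\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We fix a positive integer $N$ and a class $\alpha\in\mathbb{Z}/N\mathbb{Z}$. We write $\Gamma_N$ for the group of complex $N$-th roots of unity and put $K_N:=\mathbb{Q}(\Gamma_N)$.

An index consists of $(k_1,\ldots,k_r)\in\mathbb{Z}_{>0}^r$ and $(\xi_1,\ldots,\xi_r)\in\Gamma_N^r$. Its weight is $k_1+\cdots+k_r$, and it is admissible if $r=0$ or $(k_r,\xi_r)\neq(1,1)$. The \textbf{cyclotomic multiple zeta value} (CMZV) of an admissible index is
\[
\zeta\ind{\xi_1,\ldots,\xi_r}{k_1,\ldots,k_r}:=\sum_{0<m_1<\cdots<m_r}\frac{\xi_1^{m_1}\cdots\xi_r^{m_r}}{m_1^{k_1}\cdots m_r^{k_r}},
\]
which is $1$ for $r=0$. Let $\Zt^N\subset\mathbb{C}$ be the $K_N$-algebra generated by these numbers and $\pi i$.

Following Jarossay \cite{Jarossay}, Singer and Zhao \cite{SZ}, and Tasaka \cite{Tasaka}, we attach to every index the number
\begin{equation}\label{eq:def}
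\zS\ind{\xi_1,\ldots,\xi_r}{k_1,\ldots,k_r}:=\sum_{j=0}^r(\xi_{j+1}\cdots\xi_r)^{\alpha}(-1)^{k_{j+1}+\cdots+k_r}
\zsh\ind{\xi_1,\ldots,\xi_j}{k_1,\ldots,k_j}
\zsh\ind{\overline{\xi_r},\ldots,\overline{\xi_{j+1}}}{k_r,\ldots,k_{j+1}},
\end{equation}
where $\zsh$ is the shuffle regularization recalled in Section \ref{sec:CMZV}. Its class in $\Zt^N/\pi i\Zt^N$ is called a \textbf{cyclotomic symmetric multiple zeta value} (CSMZV). We denote the $K_N$-span of these classes by $\mathcal{Z}^{\Sy}$.

For invertible $\alpha$, the cyclotomic Kaneko--Zagier conjecture \cite[Conjecture 6.1]{Tasaka} predicts that replacing cyclotomic finite multiple zeta values by CSMZVs gives an isomorphism onto $\Zt^N/\pi i\Zt^N$. This requires the CSMZVs to span that space. Yasuda established this in level one, and Anzawa in every level.

\begin{thm}[Yasuda \cite{Yasuda}]\label{thm:Yasuda}
The spaces $\mathcal{Z}^{\mathcal{S}(1,1)}$ and $\Zt^1/\pi i\Zt^1$ coincide.
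\end{thm}

\begin{thm}[Anzawa \cite{Anzawa}]\label{thm:main}
If $N\geq1$ and $\alpha\in(\mathbb{Z}/N\mathbb{Z})^{\times}$, then $\mathcal{Z}^{\Sy}=\Zt^N/\pi i\Zt^N$.
\end{thm}

Anzawa reduces Theorem \ref{thm:main} to Theorem \ref{thm:Yasuda} by means of Panzer's parity theorem \cite{Panzer}. We know three proofs of Theorem \ref{thm:Yasuda}. Yasuda's rests on a long computation with the double shuffle relations in two consecutive depths. Kina \cite{Kina} starts from theorems of Bouillot \cite{Bouillot} and Hirose \cite{Hirose} on multitangent functions, derives a chain of identities between generating series, and ends with a lemma on differential operators. Seki \cite{Seki} obtains it from a much stronger basis theorem.

In this paper we prove Theorem \ref{thm:main} directly, with Theorem \ref{thm:Yasuda} as a special case. The idea is clearest for $N=1$. Write multiple zeta values as the coefficients $\Phi(w)$ of a series in two letters $x_0,x_1$, and work modulo products and $\pi i$. Up to sign, the symmetric values are then the differences $\Phi(x_1u)-\Phi(ux_1)$. The monodromy around $\infty$ shows that this difference is congruent to $\Phi(x_0u)-\Phi(ux_0)$. Hence, modulo symmetric values, $\Phi(w)$ is unchanged when the word $w$ is rotated. But the sum over all rotations of $w$ vanishes, because $\log\Phi$ is a Lie series. So $\Phi(w)$ vanishes. General $N$ needs only an induction on the depth and one more case.

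The proof quotes only the basic properties of iterated integrals, Ree's theorem on Lie series, and the regularization theorem for the double shuffle relations. Several of its ideas are borrowed. The induction on the weight that disposes of products is Yasuda's. Dividing by a factor $1-\xi^{\alpha}$ is Anzawa's step, although we reach it without the parity theorem. Kina also passes through a cyclic symmetry, of the entries of an index rather than the letters of a word. The monodromy relation goes back to Drinfeld \cite{Drinfeld} and, in level $N$, to Enriquez \cite{Enriquez}. Schneps \cite{Schneps} read such a relation on the first and last letters of words, and our Lemma \ref{lem:mono} can also be seen as an instance of the cyclic symmetry of Goncharov's correlators \cite{Goncharov}. Our contribution is the rotation argument of Section \ref{sec:proof}.

Section \ref{sec:general}, which is not needed for Theorem \ref{thm:main}, applies the same argument to non-invertible $\alpha$.

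\section{Cyclotomic multiple zeta values}\label{sec:CMZV}

We consider words in the letters $x_s$ for $s\in\{0\}\cup\Gamma_N$. A word $w$ has a length $|w|$, a reversal $\overleftarrow{w}$, and a depth, which is the number of its letters other than $x_0$. For a noncommutative power series $F$ in these letters, $F(w)$ denotes the coefficient of $w$. We extend this notation linearly in $w$.

For a path $\gamma\colon[0,1]\to\mathbb{C}\setminus(\{0\}\cup\Gamma_N)$, let $T(\gamma)$ be the series with coefficients
\[
T(\gamma)(x_{s_1}\cdots x_{s_n})=\int_{0<t_1<\cdots<t_n<1}\ \prod_{j=1}^n\frac{d\gamma(t_j)}{\gamma(t_j)-s_j}.
\]
It depends only on the homotopy class of $\gamma$, and $T(\gamma\gamma')=T(\gamma)T(\gamma')$, where $\gamma$ is traversed first. For $b\in\Gamma_N$ put
\[
\Phi_b:=\lim_{\ep\to+0}\ep^{x_0}\,T\bigl([\ep b,(1-\ep)b]\bigr)\,\ep^{-x_b}.
\]
We recall the standard properties of this series (see \cite{Racinet}, \cite{DG}). Each coefficient converges with error $O(\ep|\log\ep|^{C})$ for some $C$. The substitution $x_s\mapsto x_{bs}$ takes $\Phi_1$ to $\Phi_b$. With $\shuffle$ denoting the shuffle product, we have
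\begin{equation}\label{eq:shuffle}
\Phi_b(u)\Phi_b(v)=\Phi_b(u\shuffle v),\qquad \Phi_b(x_0)=\Phi_b(x_b)=0.
\end{equation}
Finally, for $a_1,\ldots,a_{r+1}\in\Gamma_N$,
\begin{equation}\label{eq:int}
\zsh\ind{a_2/a_1,\ldots,a_{r+1}/a_r}{k_1,\ldots,k_r}=(-1)^r\,\Phi_{a_{r+1}}(x_{a_1}x_0^{k_1-1}\cdots x_{a_r}x_0^{k_r-1}).
\end{equation}
For an admissible index, \eqref{eq:int} is the integral representation of the CMZV. For other indices it defines the \textbf{$\shuffle$-regularized CMZV}, in agreement with \cite{Anzawa}.

Let $\Zt_n$ be the $K_N$-span of the products of $(\pi i)^j$ with CMZVs of weight $n-j$, for $0\le j\le n$, and put $\Zt_{-1}:=0$. By \eqref{eq:shuffle}, each $\Phi_b(w)$ is a rational combination of convergent integrals $\Phi_b(w')$, where $w'$ is a rearrangement of $w$ that neither begins with $x_0$ nor ends with $x_b$. Hence $\Phi_b(w)\in\Zt_{|w|}$, $\Zt_m\Zt_n\subset\Zt_{m+n}$ and $\Zt^N=\sum_n\Zt_n$. For $n\ge1$ we set
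\[
\D_n:=\pi i\Zt_{n-1}+\sum_{0<j<n}\Zt_j\Zt_{n-j}.
\]
The series $F$ with $F(w)\in\Zt_{|w|}$ for all $w$ form a ring $\R$. If $F\in\R$ has constant term $1$, then expanding in powers of $F-1$ shows that $F^{-1}$ and $\log F$ lie in $\R$, and that
\begin{equation}\label{eq:lin}
-F^{-1}(w)\equiv(\log F)(w)\equiv F(w)\pmod{\D_n}\qquad(|w|=n\ge1).
\end{equation}

\begin{lem}\label{lem:lie}
Let $b\in\Gamma_N$ and let $w$ be a word of length $n\geq1$.
\begin{enumerate}
\item We have $\Phi_b(\overleftarrow{w})\equiv(-1)^{n-1}\Phi_b(w)\pmod{\D_n}$.
\item If $n\ge2$, the sum of $\Phi_b$ over the $n$ cyclic rotations of $w$ lies in $\D_n$.
\end{enumerate}
\end{lem}

\begin{proof}
By Ree's theorem \cite{Ree}, a series with constant term $1$ that satisfies the shuffle relations has a Lie series as its logarithm. So the degree $n$ part $L$ of $\log\Phi_b$ is a Lie polynomial, and by \eqref{eq:lin} we may replace $\Phi_b$ by $L$. Reversal multiplies a Lie polynomial of degree $n$ by $(-1)^{n-1}$, which gives (1). For $n\geq 2$, $L$ is a linear combination of differences $uv-vu$ of words. Since $vu$ is a rotation of $uv$, this gives (2).
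\end{proof}

\begin{lem}\label{lem:mono}
For $a,b\in\Gamma_N$ and every word $u$ of length $n-1\ge0$, we have
\[
\Phi_b\bigl((x_a-x_0)u\bigr)\equiv\Phi_a\bigl(u(x_b-x_0)\bigr)\pmod{\D_n}.
\]
\end{lem}

\begin{proof}
Put $E:=x_0+\sum_{c\in\Gamma_N}x_c$ and $\eta:=e^{2\pi i/N}$. Pulling back the form $\sum_s x_s\,dt/(t-s)$ by $t\mapsto1/t$ amounts to the substitution $\iota\colon x_0\mapsto-E$, $x_c\mapsto x_{1/c}$. Put $\Psi:=\Phi_1e^{\pi ix_1}\iota(\Phi_1)^{-1}$, which lies in $\R$. The monodromy relation reads
\begin{equation}\label{eq:mono}
\prod_{c=1,\eta,\ldots,\eta^{N-1}}\Bigl(\Phi_c\,e^{2\pi ix_c}\,\Phi_c^{-1}\,e^{2\pi ix_0/N}\Bigr)=\Psi\,e^{2\pi iE}\,\Psi^{-1},
\end{equation}
with the factors ordered from left to right.

To see this, start at $\ep$. For $c=1,\eta,\ldots,\eta^{N-1}$ in turn, go from $\ep c$ to $(1-\ep)c$, circle $c$ once counterclockwise, return to $\ep c$, and follow $|t|=\ep$ counterclockwise to $\ep c\eta$. This loop is homotopic to $\rho\kappa\rho^{-1}$. Here $\kappa$ is the counterclockwise circle $|t|=1/\ep$, and $\rho$ runs from $\ep$ to $1/\ep$ along the real axis, passing below $1$ on a half circle of radius $\ep$. Up to $O(\ep)$, an arc of radius $\ep$ and angle $\theta$ around $s$ has $T=e^{i\theta x_s}$, and $T(\kappa)=e^{2\pi iE}$. Applying $t\mapsto1/t$ to the part of $\rho$ beyond $1$ shows that $\ep^{x_0}T(\rho)\ep^{E}\to\Psi$. Conjugating $T$ of the loop by $\ep^{x_0}$ and letting $\ep\to0$ gives \eqref{eq:mono}.

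Now expand the exponentials displayed in \eqref{eq:mono}, divide by $2\pi i$, and look at words of length $n+1$. A term of total order $m\ge 2$ in these exponentials contributes an element of $(\pi i)^{m-1}\Zt_{n+1-m}\subset\D_n$. The terms of order one are $x_0+\sum_c\Phi_cx_c\Phi_c^{-1}$ on the left and $\Psi E\Psi^{-1}$ on the right. Discarding products and using \eqref{eq:lin}, we find that
\[
\sum_{c\in\Gamma_N}(\Phi_cx_c-x_c\Phi_c)\qquad\text{and}\qquad\Psi E-E\Psi
\]
agree modulo $\D_n$ on words of length $n+1$. Evaluate both at $(x_a-x_0)u(x_b-x_0)$. The first gives $\Phi_b((x_a-x_0)u)-\Phi_a(u(x_b-x_0))$. The second gives $0$, because all letters have the same coefficient in $E$.
\end{proof}

\section{Cyclotomic symmetric multiple zeta values}\label{sec:CSMZV}

In this section $\alpha$ is arbitrary. Let $V_n\subset\Zt_n$ be the $K_N$-span of $\pi i\Zt_{n-1}$ and the numbers \eqref{eq:def} of weight $n$. We need two facts about these numbers. The first is the known harmonic product formula (\cite{SZ}, \cite[Proposition 5.2]{Tasaka}), and we include its proof for completeness.

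\begin{lem}\label{lem:prod}
We have $V_mV_n\subset V_{m+n}$ for all $m,n\ge0$.
\end{lem}

\begin{proof}
Consider series in noncommuting letters $y_{k,\xi}$ of weight $k$ ($k\geq1$, $\xi\in\Gamma_N$), with the multiplicative coproduct
\[
\Delta(y_{k,\xi})=y_{k,\xi}\otimes1+1\otimes y_{k,\xi}+\sum_{k'+k''=k,\ \xi'\xi''=\xi}y_{k',\xi'}\otimes y_{k'',\xi''}.
\]
Put $y:=y_{1,1}$ and
\[
G:=\sum\zsh\ind{\xi_1,\ldots,\xi_r}{k_1,\ldots,k_r}y_{k_1,\xi_1}\cdots y_{k_r,\xi_r},\qquad
\Lambda(y):=\exp\Bigl(\sum_{k\ge2}\frac{(-1)^{k-1}}{k}\zeta(k)y^k\Bigr).
\]
The regularization theorem (\cite{Racinet}, \cite{AK}) states that $G_*:=G\Lambda(y)$ is group-like, that is, $\Delta G_*=G_*\otimes G_*$. The linear anti-automorphism $\sigma\colon y_{k,\xi}\mapsto(-1)^k\xi^{-\alpha}y_{k,\overline{\xi}}$ commutes with $\Delta$. Therefore
\[
G_*\sigma(G_*)=G\,\Lambda(y)\Lambda(-y)\,\sigma(G)=G\,\frac{\sin\pi y}{\pi y}\,\sigma(G)
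\]
is group-like too. So the product of two of its coefficients, of weights $m$ and $n$, is a sum of its coefficients of weight $m+n$. Modulo $\pi i\Zt_{n-1}$, its coefficients of weight $n$ are those of $G\sigma(G)$, which are exactly the numbers \eqref{eq:def}.
\end{proof}

\begin{lem}\label{lem:sym}
Let $a,b\in\Gamma_N$ and let $u$ be a word of length $n-1\geq0$. Write
$x_aux_b=x_{a_1}x_0^{k_1-1}\cdots x_{a_r}x_0^{k_r-1}x_{a_{r+1}}$ with $a_j\in\Gamma_N$. Then
\[
\Phi_b(x_au)-(b/a)^{\alpha}\,\Phi_a(ux_b)\equiv(-1)^r\zS\ind{a_2/a_1,\ldots,a_{r+1}/a_r}{k_1,\ldots,k_r}\pmod{\D_n}.
\]
\end{lem}

\begin{proof}
The terms of \eqref{eq:def} with $0<j<r$ lie in $\D_n$. By \eqref{eq:int}, the term $j=r$ equals $(-1)^r\Phi_b(x_au)$, and the term $j=0$ equals $(-1)^{r+n}(b/a)^{\alpha}\Phi_a(x_b\overleftarrow{u})$. Apply Lemma \ref{lem:lie}(1) to the latter.
\end{proof}

\section{A proof of Theorem \ref{thm:main}}\label{sec:proof}

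Since $\Zt^N=\sum_n\Zt_n$, Theorem \ref{thm:main} follows from its weight-by-weight form, which is also due to Anzawa.

\begin{thm}\label{thm:weight}
If $\alpha\in(\mathbb{Z}/N\mathbb{Z})^{\times}$, then $V_n=\Zt_n$ for every $n\ge0$.
\end{thm}

\begin{proof}
We use induction on $n$, starting from $V_0=K_N=\Zt_0$. Let $n\ge1$. The induction hypothesis and Lemma \ref{lem:prod} give $\D_n\subset V_n$. From now on, congruences are taken modulo $V_n$. For all $a,b\in\Gamma_N$ and all words $u$ of length $n-1$, Lemmas \ref{lem:sym} and \ref{lem:mono} give
\begin{align}
\Phi_b(x_au)&\equiv(b/a)^{\alpha}\,\Phi_a(ux_b),\label{eq:A}\\
\Phi_b(x_au)-\Phi_b(x_0u)&\equiv\Phi_a(ux_b)-\Phi_a(ux_0).\label{eq:B}
\end{align}

It suffices to show that $\Phi_b(w)\equiv0$ for every $b\in\Gamma_N$ and every word $w$ of length $n$. Let $r\ge0$, and assume this for all $b$ and all words of depth less than $r$. We claim that
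\begin{equation}\label{eq:rot}
\Phi_b(x_su)\equiv\Phi_b(ux_s)
\end{equation}
whenever $x_su$ has length $n$ and depth $r$. There are three cases.
\begin{enumerate}
\item[(i)] If $s=b$, this is \eqref{eq:A} with $a=b$.
\item[(ii)] If $s=0$, take $a=b$ and subtract \eqref{eq:B} from \eqref{eq:A}.
\item[(iii)] Let $s=a\in\Gamma_N\setminus\{b\}$. The words $x_0u$ and $ux_0$ have depth $r-1$, so \eqref{eq:B} becomes $\Phi_b(x_au)\equiv\Phi_a(ux_b)$. Since $\alpha$ is invertible, $(b/a)^{\alpha}\neq1$. Comparing with \eqref{eq:A}, we get $\Phi_b(x_au)\equiv\Phi_a(ux_b)\equiv0$. Exchanging $a$ and $b$ gives $\Phi_b(ux_a)\equiv0$ as well.
\end{enumerate}

Now let $w$ have length $n$ and depth $r$. By \eqref{eq:rot}, $\Phi_b$ takes congruent values on all rotations of $w$. If $n\ge2$, Lemma \ref{lem:lie}(2) gives $n\Phi_b(w)\equiv0$. If $n=1$, we have $\Phi_b(x_0)=\Phi_b(x_b)=0$, and (iii) covers the other letters.
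\end{proof}

\begin{rmk}
For $N=1$, case (iii) does not occur and the argument gives a closed formula. For a word $u=x_0^{k_1-1}x_1\cdots x_1x_0^{k_r-1}$, put $S(u):=(-1)^r\zeta^{\shuffle}_{\mathcal{S}}(k_1,\ldots,k_r)$, omitting the roots of unity from the notation. Lemmas \ref{lem:mono} and \ref{lem:sym} give $\Phi_1(lu)-\Phi_1(ul)\equiv S(u)$ modulo $\D_{|u|+1}$ for either letter $l$. By Lemma \ref{lem:lie}(2), for letters $l_1,\ldots,l_n$ with $n\ge2$ we obtain
\[
\Phi_1(l_1\cdots l_n)\equiv\frac1n\sum_{j=1}^{n-1}(n-j)\,S(l_{j+1}\cdots l_n\,l_1\cdots l_{j-1})\pmod{\D_n}.
\]
For example, the word $x_1x_0^4$ gives $-5\zeta(5)\equiv3\zeta^{\shuffle}_{\mathcal{S}}(4,1)+2\zeta^{\shuffle}_{\mathcal{S}}(3,2)+\zeta^{\shuffle}_{\mathcal{S}}(2,3)$.
\end{rmk}

\begin{rmk}
Yasuda and Anzawa point out that their arguments apply to any system of values satisfying the regularized double shuffle relations. Ours uses \eqref{eq:mono}, so we make no claim about such formal values.
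\end{rmk}

\section{A generalization of Theorem \ref{thm:main}}\label{sec:general}

Tasaka \cite[(6.1)]{Tasaka} raised the spanning problem for arbitrary $\alpha$. Anzawa \cite{Anzawa} observed that Theorem \ref{thm:weight} fails for $\alpha=0$ and $N\ge 2$, and expected Theorem \ref{thm:main} to fail for non-invertible $\alpha$. In fact both theorems hold for some such $\alpha$, for example for $(N,\alpha)=(4,2)$.

\begin{thm}
Let $m$ be the order of $\alpha$ in the additive group $\mathbb{Z}/N\mathbb{Z}$. Then $V_n=\Zt_n$ holds for all $n$ if and only if every prime factor of $N$ divides $m$.
\end{thm}

\begin{proof}
The group $H:=\{\xi\in\Gamma_N\mid\xi^{\alpha}=1\}$ has order $N/m$.

Suppose that every prime factor of $N$ divides $m$. In the proof of Theorem \ref{thm:weight}, only case (iii) needs a new argument. Keep $n$ and $r$ as there. Call a subgroup $J\subset H$ \emph{good} if $\Phi_1(w)\equiv0$ for every word $w$ of length $n$ and depth $r$ that contains a letter $x_a$ with $a\in\Gamma_N\setminus J$. If $\{1\}$ is good, the substitution $x_s\mapsto x_{bs}$ shows that both sides of \eqref{eq:rot} vanish in case (iii), and we are done.

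First, $H$ is good. Let $w=vx_au$ with $a\in\Gamma_N\setminus H$. If $v$ is empty, the argument of (iii) applies. Otherwise $\Phi_1(v\shuffle x_au)\in\D_n$, and in every term of this shuffle other than $w$, the letter $x_a$ stands further to the left. Induction on $|v|$ gives $\Phi_1(w)\equiv0$.

Next, let $J$ be good and let $p$ be a prime factor of $|J|$. We show that the smaller group $J^p=\{c^p\mid c\in J\}$ is good, so that repeating this step leads to $\{1\}$. Let $w$ contain $x_a$ with $a\in\Gamma_N\setminus J^p$. We may assume that all letters of $w$ are indexed by $\{0\}\cup J$. After rearranging $w$ as in Section \ref{sec:CMZV}, we may also assume that $\Phi_1(w)$ is a convergent integral. The change of variable $t\mapsto t^p$ gives
\[
\Phi_1(w)=p^{n-r}\sum_{w'}\Phi_1(w'),
\]
where $w'$ is obtained from $w$ by replacing each letter $x_c$ with $c\ne0$ by some $x_{c'}$ with $(c')^p=c$. These $c'$ lie in $\Gamma_N$, because $p$ divides $m$ and hence $p|J|$ divides $N$. No $p$-th root of $a$ lies in $J$, so every $\Phi_1(w')\equiv0$.

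Conversely, let $p$ be a prime that divides $N$ but not $m$. By \eqref{eq:def}, $V_1$ is spanned by $\pi i$ and the numbers $\log(1-\xi)$ with $\xi\in\Gamma_N\setminus H$. The order of such a $\xi$ is not a power of $p$, so $1-\xi$ is a unit at every prime above $p$. Hence $\log p$ is not in the $\mathbb{Q}$-span of these numbers and $\pi i$. By Baker's theorem \cite[Theorem 2.1]{Baker}, logarithms of algebraic numbers that are linearly independent over $\mathbb{Q}$ remain so over $\overline{\mathbb{Q}}$. Thus $\log p\notin V_1$, whereas $\log p=\sum_{\xi^p=1,\,\xi\neq1}\log(1-\xi)$ lies in $\Zt_1$.
\end{proof}

\end{document}
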